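\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Inward tame universal covers that are not pseudo-collarable]
{Closed aspherical manifolds whose universal covers are inward tame but not pseudo-collarable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq4$ we construct a closed aspherical $n$-manifold whose
fundamental group is word hyperbolic and CAT(0), but whose universal cover is
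neither pseudo-collarable nor nearly pseudo-collarable. The cover is
absolutely inward tame, so the failure is due to the fundamental group at
infinity alone. Thus the pathology that Guilbault and Tinsley produced by
stacking cobordisms occurs in the very class of manifolds that pseudo-collars
were meant to describe. As a consequence, these closed manifolds are not
homotopy equivalent to locally CAT(0) manifolds, and they remain so after
multiplication by any torus. The obstruction is a stability property for
nilpotent quotients at infinity.
\end{abstract}
\maketitle

\section{Introduction}

Siebenmann's collaring theorem \cite{Si} requires a stable fundamental group
at infinity. The most natural open manifolds lacking that property are the
exotic universal covers discovered by Davis \cite{Da1}. With those examples in
view, Guilbault \cite{Gu1}, and then Guilbault and Tinsley
\cite{GT1,GT2,GT3}, built a structure theory around two notions.\medskip

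\noindent An open manifold is \emph{pseudo-collarable} if it has arbitrarily
small clean neighborhoods of infinity $N$ that deformation retract to
$\partial N$.\medskip

\noindent It is \emph{inward tame} if all clean neighborhoods of infinity are
finitely dominated, and \emph{absolutely inward tame} if they are all homotopy
equivalent to finite complexes.\medskip

The outcome of that theory is a scale of three conditions on the fundamental
group at infinity:
\[
\mathcal{P}\text{-semistable}\ \Longrightarrow\
\mathcal{SAP}\text{-semistable}\ \Longrightarrow\
\mathcal{AP}\text{-semistable}.
\]
Inward tameness forces the weakest of them \cite[Theorem 1.2]{GT3}. A 1-ended,
absolutely inward tame open manifold of dimension at least $6$ is
pseudo-collarable exactly when the strongest holds \cite{GT2}. It has a weaker
structure, a `near pseudo-collar', exactly when the middle one holds
\cite[Theorem 1.3]{GT3}.

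The manifolds that separate these conditions (\cite{GT1,GT3}; see also
\cite{Ro}) are infinite stacks of cobordisms made for the purpose. They are
not contractible, and they come with no group action. By contrast, the
universal covers of \cite{Da1} and \cite{DJ} are pseudo-collarable, and a word
hyperbolic or CAT(0) fundamental group guarantees absolute inward tameness of
the universal cover. This leaves a question that has accompanied the theory
from its beginning (see \cite{Gu1} and \cite{Gu2}). Is the universal cover of a
closed aspherical manifold pseudo-collarable, at least when the fundamental
group is hyperbolic or CAT(0)? We show that it need not even be nearly so.

\begin{theorem}\label{main}
For every $n\geq4$ there is a closed aspherical PL $n$-manifold $M$ such that
\begin{enumerate}
\item[a)] $\pi_1(M)$ is word hyperbolic, and it acts freely, cocompactly and
isometrically on a locally finite CAT(0) complex,
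\item[b)] the universal cover $\wM$ is absolutely inward tame, and
\item[c)] the fundamental group at infinity of $\wM$ is not
$\mathcal{SAP}$-semistable, and $\wM$ is neither pseudo-collarable nor nearly
pseudo-collarable.
\end{enumerate}
\end{theorem}

The range of dimensions is optimal, since closed aspherical manifolds of
dimension at most $3$ are covered by Euclidean space. The theorem also shows
that, on the above scale, the conclusion of \cite[Theorem 1.2]{GT3} cannot be
improved even in the presence of a cocompact action by a hyperbolic group.

The obstruction that we use vanishes for CAT(0) homology manifolds as well.
That gives an application whose statement does not mention ends.

\begin{theorem}\label{nometric}
Let $M$ be one of the manifolds constructed for Theorem \ref{main}, and let
$k\geq0$. Then $M\times T^k$ has a CAT(0) fundamental group, but it is not
homotopy equivalent to any closed topological manifold with a locally CAT(0)
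length metric.
\end{theorem}

No smoothness or polyhedrality is assumed of the metric. In dimension $4$,
closed aspherical manifolds with a CAT(0) group but no locally CAT(0) metric
were already available: Davis's examples qualify, because CAT(0) $4$-manifolds
are Euclidean \cite{LNS}. That argument stops in dimension $4$, since exotic
reflection manifolds of higher dimension do carry CAT(0) metrics \cite{ADG}.
For $k\geq1$ the manifolds of Theorem \ref{nometric} are covered by Euclidean
space \cite{St1}.

The closed manifolds are obtained by relative strict hyperbolization, a
technique due to Charney--Davis \cite{CD}, Davis--Januszkiewicz--Weinberger
\cite{DJW} and Belegradek \cite{Bel}, and descended from Davis's reflection
trick. What is new is the piece to be hyperbolized around, and the analysis of
its effect at infinity. That piece is a compact manifold $V\simeq S^1$. Its
universal cover is contractible but, unlike the chambers in the examples of
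\cite{Da1}, noncompact. We arrange for the iterated commutators of
\cite[\S6]{GT3} to run along its boundary.

After some background in \S\ref{background}, we introduce the obstruction in
\S\ref{consequences}. The examples are built in \S\ref{examples}, both
theorems are proved in \S\ref{proofs}, and \S\ref{questions} lists what is
left open.

\section{Definitions and Background}\label{background}

\subsection{Algebra of inverse sequences}

For an inverse sequence of groups $G_0\leftarrow G_1\leftarrow\cdots$ and
$i\leq k$, write $\lambda_{i,k}:G_k\to G_i$ for the composite bonding map, and
put
\[
K_{i,k}=\ker\lambda_{i,k}.
\]
Two sequences are \emph{pro-isomorphic} if subsequences of them can be
interleaved into a single inverse sequence. A sequence is
$\mathcal{SAP}$\emph{-semistable} if it is pro-isomorphic to a sequence of
finitely presented groups and surjections in which
\begin{equation}\label{sap}
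K_{k-1,k}=[K_{k-1,k},K_{k-2,k}]\qquad\text{for all }k\geq2.
\end{equation}
This is the definition of \cite[\S2.3]{GT3}, written out for the standard
augmentation. One gets $\mathcal{P}$-semistability by asking instead that
$K_{k-1,k}$ be perfect, and $\mathcal{AP}$-semistability by asking that
$K_{k-1,k}\leq[K_{k-2,k},K_{k-2,k}]$.

The lower central series of a group is denoted by $\gamma_1H=H$ and
$\gamma_{c+1}H=[\gamma_cH,H]$. If $H$ is free, then $\bigcap_c\gamma_cH=1$ and
each $H/\gamma_cH$ is torsion-free \cite[Ch.~5]{MKS}.

\begin{theorem}[Stallings \cite{St2}]\label{stallings}
If a homomorphism $H\to H'$ is bijective on $H_1(-;\ZZ)$ and surjective on
$H_2(-;\ZZ)$, then $H/\gamma_cH\to H'/\gamma_cH'$ is an isomorphism for every
finite $c$.
\end{theorem}

The hypothesis holds for the map of fundamental groups induced by any integral
homology equivalence of connected spaces; see \cite[Lemma 2.7]{GT3}.

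\subsection{Topology of ends of manifolds}

A \emph{neighborhood of infinity} is a subset whose complement has compact
closure. In an open manifold it is \emph{clean} if it is a closed subset and a
codimension $0$ submanifold with bicollared boundary. Let
$N_0\supset N_1\supset\cdots$ be a cofinal sequence of connected neighborhoods
of infinity in a 1-ended space. After a proper base ray is chosen, the groups
$G_i=\pi_1(N_i)$ form an inverse sequence. Its pro-isomorphism class is the
\emph{fundamental group at infinity}. It is preserved by proper homotopy
equivalences, provided corresponding base rays are used.

A \emph{near pseudo-collar structure} \cite[\S4]{GT3} is such a sequence of
clean neighborhoods, with $N_{i+1}\subseteq\inte N_i$ and surjective bonding
maps, for which $\pi_1(\partial N_i)\cong G_i$ and
$H_*(N_i,\partial N_i;\ZZ[G_i/J_i])=0$ for suitable normal subgroups
$J_i\leq K_{i-1,i}$. A pseudo-collar is the case $J_i=1$. We use only the
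following consequence \cite[Lemma 4.4]{GT3}:
\begin{equation}\label{npc}
H_*(N_j,\partial N_j;\ZZ G_i)=0\qquad\text{for }i<j.
\end{equation}

We also need a theorem of McCord \cite[Theorem 6]{Mc}. If $q:A\to B$ is a map,
and $q^{-1}(O)\to O$ is a weak homotopy equivalence for all $O$ in some basis
for $B$, then the same is true for every open $O\subseteq B$.

\subsection{Nonpositive curvature}

The following facts are standard; see \cite[I.7, II.4, II.5, II.11,
III.H.1.5]{BH} and \cite[Appendix I]{Da2}. Local finiteness is not required in
the first two.

\begin{enumerate}
\item[(C1)] Suppose that a connected piecewise hyperbolic complex has finitely
many isometry types of cells, and that the space of directions at each point
is an all-right spherical flag complex. Then its universal cover is a complete
CAT($-1$) space.
\item[(C2)] Suppose that a subcomplex of that universal cover determines, at
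each of its points, a full subcomplex of the space of directions. Then its
components are convex.
\item[(C3)] Gluing complete CAT(0) spaces isometrically along closed convex
subsets, in the pattern of a tree, gives a CAT(0) space in which the pieces
are convex.
\item[(C4)] A proper cocompact CAT(0) space containing no flat plane is Gromov
hyperbolic.
\end{enumerate}

We use the following part of \cite[Corollary 6.2]{CD}. In the notation of that
paper, $\partial_iX$ is the union of the two faces lying over the $i$th pair
of opposite facets of the cube.

\begin{theorem}[Charney--Davis]\label{CD}
For each $n\geq2$ there is a compact connected hyperbolic $n$-manifold with
corners $X$, with $\partial X=\partial_1X\cup\dots\cup\partial_nX$, such that
each $\partial_iX$ is a disjoint union of totally geodesic codimension $1$
faces, faces meet orthogonally, and $\partial_1X\cap\dots\cap\partial_nX$ is a
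nonempty finite set.
\end{theorem}

The points of that finite set will be called the \emph{corners} of $X$.

\section{Some consequences of near pseudo-collarability}\label{consequences}

Given an inverse sequence $\{G_i\}$, call $(i,j)$, where $i\leq j$, a
\emph{stable pair} if the following holds.\medskip

\noindent For every $k\geq j$ and every homomorphism $\rho:G_k\to H$ such that
$\rho(K_{i,k})$ is nilpotent, there is an $l\geq k$ with
$\rho\lambda_{k,l}(K_{j,l})=1$.\medskip

\noindent We call the sequence $\mathcal{N}$\emph{-stable} (nilpotently
stable) if every $i$ is the first member of a stable pair. The essential
feature is that $j$ does not depend on the nilpotency class.

\begin{lemma}\label{invariance}
$\mathcal{N}$-stability is invariant under pro-isomorphism.
\end{lemma}

\begin{proof}
It is enough to compare a sequence with one of its subsequences. A stable pair
remains stable if $i$ is decreased or $j$ is increased, and in the definition
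$l$ may always be increased. The condition need only be tested for a cofinal
set of indices $k$, because $\rho$ may be replaced by $\rho\lambda_{k,k'}$ for
any $k'\geq k$. Hence all four indices may be confined to the subsequence.
\end{proof}

\begin{lemma}\label{sapstable}
Every $\mathcal{SAP}$-semistable sequence is $\mathcal{N}$-stable.
\end{lemma}

\begin{proof}
We may assume that the bonding maps are onto and satisfy (\ref{sap}). As in
\cite[Proposition 2.11]{GT3}, we have $K_{i+1,k}=[K_{i+1,k},K_{i,k}]$ for all
$k\geq i+1$. This is trivial for $k=i+1$. For larger $k$, induction and
surjectivity give $K_{i+1,k}=[K_{i+1,k},K_{i,k}]\cdot K_{k-1,k}$, and by
(\ref{sap}) the second factor lies in the first. It follows that
$K_{i+1,k}\leq\gamma_cK_{i,k}$ for all $c$. So $(i,i+1)$ is a stable pair.
\end{proof}

Here is a topological criterion, valid in all dimensions.

\begin{lemma}\label{criterion}
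Let $\{N_i\}$ be a cofinal sequence of connected ANR neighborhoods of infinity.
For $i<j<k$, let $\hN_k\subseteq\hN_j$ be the preimages of $N_k\subseteq N_j$
in the universal cover of $N_i$. If $H_*(\hN_j,\hN_k;\ZZ)=0$ for all such
$i,j,k$, then the fundamental group at infinity is $\mathcal{N}$-stable, for
every base ray.
\end{lemma}

\begin{proof}
The base components of $\hN_k$ and $\hN_j$ have fundamental groups $K_{i,k}$
and $K_{i,j}$, and the inclusion of the one into the other is a homology
equivalence. By Theorem \ref{stallings}, the kernel $K_{j,k}$ of
$K_{i,k}\to K_{i,j}$ lies in $\gamma_cK_{i,k}$ for all $c$. So $(i,j)$ is a
stable pair.
\end{proof}

\begin{proposition}\label{npcstable}
A 1-ended nearly pseudo-collarable manifold has $\mathcal{N}$-stable
fundamental group at infinity.
\end{proposition}

\begin{proof}
Let $\{N_i\}$ be a near pseudo-collar structure and fix $i<j<k$. Put
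$W=N_j-\inte N_k$, and use hats for preimages in the universal cover of $N_i$.
By (\ref{npc}) and excision, both $H_*(\hN_j,\partial\hN_j)$ and
$H_*(\hN_j,\widehat W)$ vanish. Hence so does $H_*(\widehat W,\partial\hN_j)$.
The chain complex of this last pair is thus a contractible complex of free
$\ZZ G_i$-modules, and it has finite type since $W$ is compact. Therefore
$H_c^*(\widehat W,\partial\hN_j)=0$. Poincar\'e duality and excision give
$H_*(\hN_j,\hN_k)\cong H_*(\widehat W,\partial\hN_k)=0$, and Lemma
\ref{criterion} applies.
\end{proof}

By a \emph{homology $n$-manifold} we mean a Euclidean neighborhood retract
having the local homology of $\RR^n$ at each point. The next argument is a
variant of P.~Thurston's observation that geodesic retractions between spheres
in a CAT(0) manifold are acyclic maps \cite{Th}.

\begin{proposition}\label{catstable}
Let $U$ be a proper CAT(0) space that is a homology $n$-manifold, $n\geq2$.
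Then $U$ has $\mathcal{N}$-stable fundamental group at infinity.
\end{proposition}

\begin{proof}
For a closed subset $A$ of an orientable homology $n$-manifold $U'$ there is a
duality isomorphism $H_p(U',U'-A)\cong\check H_c^{n-p}(A)$; see
\cite[V.9]{Br}. Let $d$ be the distance from a fixed point of $U$, and put
$N_i=\{d>i\}$. Closed balls are compact and contractible, so $H_1(U,N_i)=0$.
Thus $N_i$ is connected.

Fix $i<j<k$. In the universal cover of $N_i$, let $S\subseteq A$ be the
preimages of the compact sets $\{d=j\}\subseteq\{j\leq d\leq k\}$. Geodesic
contraction lifts to a deformation retraction of $A$ onto $S$. It is
equivariant for a proper cocompact action, so it is a proper homotopy. Hence
$\check H_c^*(A-S)=0$. Since $A-S=\hN_j-\hN_k$ is closed in $\hN_j$, duality
gives $H_*(\hN_j,\hN_k)=0$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{The Examples}\label{examples}

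\subsection{Introduction to the examples}

The inverse sequence of \cite[\S6]{GT3} is produced by iterating the
substitution $\kappa=(\kappa_1,\kappa_2,\kappa_3)$, where
\[
\kappa_1(x)=[x_2,x_3],\qquad\kappa_2(x)=[x_1,x_3],\qquad\kappa_3(x)=[x_1,x_2].
\]
Iteration is periodic, so it can be carried out in the infinite cyclic cover
of a finite complex. However, that cover has no first level at which free
generators could enter. Moreover the sequence of \cite{GT3} abelianizes to
$\ZZ^3$, while a contractible manifold of dimension at least $3$ has no first
homology at infinity. We solve both problems by placing a copy of a perfect
group at every level, and letting it feed elements into the iteration. A
homomorphism can then be trivial on all of these copies but one.

Let $I=\langle a,b\mid(ab)^2=a^3=b^5\rangle$ be the binary icosahedral group,
which is perfect of order $120$. Put
\[
\Lambda=I*I,\qquad F=\ker(\Lambda\to I\times I),\qquad F_c=\gamma_cF.
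\]
The group $F$ is free of rank $119^2$, and each $F_c$ is normal in $\Lambda$.
Let $u_1,u_2,u_3$ be three members of a basis of $F$.

The perfect group $\Lambda$ has a presentation
$\langle a_1,\dots,a_4\mid s_1,\dots,s_4\rangle$, whose matrix of exponent
sums is necessarily unimodular. After Nielsen moves on the relators, we may
assume that this matrix is the identity. Again by perfectness, each $u_m$ is
represented by a word $w_m(a)$ in which all exponent sums vanish. Let $P$ be
the $2$-complex of the presentation
\begin{equation}\label{presentation}
\left\langle t,a_1,\dots,a_4,x_1,x_2,x_3\ \left|\
\begin{array}{ll}
s_m(a)&(1\leq m\leq4)\\
x_m\,t^{-1}\big(\kappa_m(x)w_m(a)\big)^{-1}t&(1\leq m\leq3)
\end{array}\right.\right\rangle .
\end{equation}
List the generators other than $t$ as $g_1,\dots,g_7$, and the relators, in
the same order, as $r_1,\dots,r_7$. Let $\Theta$ be the normal closure of
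$g_1,\dots,g_7$ in the free group on all eight generators. By our choices,
\begin{equation}\label{congruence}
r_m\in g_m[\Theta,\Theta]\qquad(1\leq m\leq7).
\end{equation}

Let $\hP$ be the infinite cyclic cover of $P$ determined by the exponent sum
of $t$. The preimage of the circle $t$ is a maximal tree. So $\pi_1(\hP)$ has
generators $a^{(k)}_m=t^ka_mt^{-k}$ and $x^{(k)}_m=t^kx_mt^{-k}$, for
$k\in\ZZ$, subject to
\[
s_m(a^{(k)})=1,\qquad x_m^{(k+1)}=\kappa_m(x^{(k)})\,w_m(a^{(k)}).
\]

\begin{lemma}\label{rho}
There is a homomorphism $\rho:\pi_1(\hP)\to\Lambda$ such that
\begin{enumerate}
\item for each $c$, all but finitely many of the generators $a_m^{(k)}$,
$x_m^{(k)}$ are sent into $F_c$, and
\item $\rho(x_1^{(k)})\in F-\{1\}$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send $a_m^{(0)}$ to $a_m$, and $a_m^{(k)}$ to $1$ for $k\neq0$. Send
$x_m^{(k)}$ to $1$ for $k\leq0$, and send the triple $x^{(k)}$ to
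$\kappa^{k-1}(u_1,u_2,u_3)$ for $k\geq1$. The relations are satisfied. For
$k\geq1$ the triple $\rho(x^{(k)})$ lies in $F_{2^{k-1}}$, which proves (1).

Suppose that a triple $y$ is a basis of a free group $H$. The entries of
$\kappa(y)$ form a basis of $\gamma_2H/\gamma_3H\cong\ZZ^3$. So the subgroup
that they generate is free of rank $3$, and they are a basis of it. Induction
gives (2).
\end{proof}

\subsection{A homotopy circle with a complicated boundary}

\begin{proposition}\label{circle}
For each $n\geq4$ there are a compact PL $n$-manifold $V\simeq S^1$ with
connected boundary and a $\pi_1$-surjective map $f:\partial V\to P$, such that
the composition of $f_\#$ with the exponent sum of $t$ is the
inclusion-induced map $\pi_1(\partial V)\to\pi_1(V)=\ZZ$.
\end{proposition}

\begin{proof}
\textbf{Case 1.} $n\geq5$.

We imitate Newman's construction of contractible manifolds. By general
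position, embed $P$ in $S^1\times S^{n-1}$ so as to induce the exponent sum of
$t$ on fundamental groups. Let $T$ be a regular neighborhood of $P$, let $V$
be the closure of its complement, and let $f$ be the restriction of a
retraction $T\to P$. Since $P$ has codimension at least $3$, the manifold
$\partial V$ is connected, $f$ is a $\pi_1$-isomorphism, and $\pi_1(V)=\ZZ$.

By (\ref{congruence}), the boundary matrix of $\hP$ relative to the line
covering $t$ is the identity over $\ZZ[t^{\pm1}]$. Hence the projection
$\hP\to\RR$ is an isomorphism on $H_c^*$. It follows that
$H_c^*(\RR\times S^{n-1},\hP)$ is $\ZZ$ in degree $n$ and zero in all other
degrees. By duality, the universal cover of $V$ is acyclic. So $V\simeq S^1$.
\medskip

\noindent\textbf{Case 2.} $n=4$.

Here we adapt an idea of Lickorish \cite{Li}. Call a link in $S^1\times S^2$
trivial if its components bound disjoint disks. The group of a trivial link is
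free, with a basis consisting of a loop $t$ and one meridian for each
component. We will find disjoint trivial links
$\mathcal A=A_1\cup\dots\cup A_7$ and $\mathcal R=R_1\cup\dots\cup R_7$, and
bases $t,g_1,\dots,g_7$ and $t,y_1,\dots,y_7$ of this kind for their
respective groups, such that
\begin{enumerate}
\item[(i)] $R_m$ represents $r_m$ in the complement of $\mathcal A$, and
\item[(ii)] $A_m$ represents $y_m$ in the complement of $\mathcal R$.
\end{enumerate}

Begin with seven Hopf links $A_m\cup R_m$ in disjoint balls. Then (ii) holds,
and $R_m$ represents $g_m$. The group $[\Theta,\Theta]$ is generated by the
commutators $[\mu,\mu']$ of meridians of $\mathcal A$, that is, of conjugates
of $g_1,\dots,g_7$. By (\ref{congruence}), it therefore suffices to multiply
the word read by $R_m$ by one such commutator, without disturbing anything
else.

Represent $\mu$ and $\mu'$ by lassos along two arcs that run from a point of
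$R_m$ to $\mathcal A$, and that otherwise miss each other and both links. A
thin neighborhood of the two arcs is a ball $D^2\times[0,1]$. It meets
$\mathcal A$ in two vertical strands and $\mathcal R$ in one. Leave
$\mathcal A$ fixed, and replace the strand of $\mathcal R$ by the graph of a
loop that represents $[\mu,\mu']$ in the twice punctured disk. This has the
desired effect on the word of $R_m$. The resulting pure braid has all pairwise
linking numbers zero, so it becomes trivial when either strand of $\mathcal A$
is erased. Consequently an isotopy supported in the ball returns the new
$\mathcal R$ to the old one, and carries each strand of $\mathcal A$ to an arc
homotopic to it, rel endpoints, in the complement of $\mathcal R$. Thus
$\mathcal R$ is still trivial, and (ii) persists.

Let $B$ be the result of surgery on $\mathcal A\cup\mathcal R$, where each of
the two links is framed by its own spanning disks. Surgery on $\mathcal A$
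alone produces the boundary of a $4$-ball with eight $1$-handles. Attaching
$2$-handles along $\mathcal R$ gives a manifold $T$ with $\partial T=B$, and
$T\simeq P$ by (i). Interchanging the two links gives a manifold $V$ with
$\partial V=B$, and $V\simeq S^1$ by (ii). Since $T$ is obtained from a collar
on $B$ by attaching handles of index at least $2$, the map
$f:B\hookrightarrow T\simeq P$ is $\pi_1$-surjective. Finally, $\pi_1(B)$ is a
quotient of the group of $\mathcal A\cup\mathcal R$, and on that group both
homomorphisms to $\ZZ$ are induced by inclusion into $S^1\times S^2$.
\end{proof}

From now on $\wV$ is the universal cover of $V$ and $L=\partial\wV$. We write
$t$ for the generating deck transformations of $\wV$ and $\hP$. The manifold
$\wV$ is contractible, and $L$ is a connected orientable open
$(n-1)$-manifold. The map $f$ lifts to an equivariant, $\pi_1$-surjective map
$\hat f:L\to\hP$.

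\subsection{Construction of the closed manifold}

Triangulate $\partial V$ by a barycentric subdivision, and lift this
triangulation to $L$. Then $L$ is a flag complex. Its vertices have a
$t$-invariant coloring by $\{1,\dots,n\}$, in which each $(n-1)$-simplex
$\sigma$ receives every color once. For a set $J$ of colors, let $\sigma_J$ be
the corresponding face of $\sigma$.

Let $X$ be as in Theorem \ref{CD}. For $x\in X$, put
$J(x)=\{i\mid x\notin\partial_iX\}$. Take one copy $X\times\{\sigma\}$ of $X$
for each $(n-1)$-simplex $\sigma$ of $L$, and form a space $Q$ by identifying
\[
(x,\sigma)\sim(x,\sigma')\qquad\text{whenever}\qquad
\sigma_{J(x)}=\sigma'_{J(x)}.
\]
Call $\tau=\sigma_{J(x)}$ the \emph{type} of the point $(x,\sigma)$. The points
of empty type correspond to the corners of $X$; we call them \emph{singular}.
Each singular point lies in every copy of $X$, so $Q$ is connected. Every
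other point lies in finitely many copies.

A geodesic triangulation of $X$ makes $Q$ a piecewise hyperbolic complex with
finitely many shapes. Since the faces of $X$ meet orthogonally, the space of
directions at a point of type $\tau$ is the all-right spherical join
\begin{equation}\label{link}
S^{\dim\tau}*\Lk(\tau,L).
\end{equation}
With the octahedral triangulation on the first factor, this is a flag complex.
It is $L$ at a singular point, and a PL $(n-1)$-sphere elsewhere. By (C1), the
universal cover $Y$ of $Q$ is CAT($-1$). Points of $Y$ inherit types from $Q$.

The group $\langle t\rangle$ acts on $Q$ by $t(x,\sigma)=(x,t\sigma)$. Let
$\Gamma$ be the group of all lifts to $Y$ of powers of $t$, and let
$\theta:\Gamma\to\ZZ$ record the exponent. Its kernel is $\pi_1(Q)$.

Cut off a small geodesic simplex at each corner of $X$. Around a singular
point $v$ of $Q$ or $Y$, the copies of this simplex form a cone $D_v$ on $L$,
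whose cone lines are the geodesics issuing from $v$. Replace every $D_v$ by a
copy of $\wV$, glued along $L$. When this is done in $Q$, we get a PL
$n$-manifold without boundary on which $\langle t\rangle$ acts freely,
properly and cocompactly. Define $M$ to be the quotient. When it is done in
$Y$, we get a covering space $\wM$ of $M$ with $\wM/\Gamma=M$.

Define $q:\wM\to Y$ to be the identity outside the copies of $\wV$. On the
copy replacing $D_v$, let $q$ take an open boundary collar homeomorphically
onto $D_v-\{v\}$, sending collar lines to cone lines, and let it take the
remainder to $v$.

\begin{lemma}\label{q}
For every open $O\subseteq Y$, the map $q^{-1}(O)\to O$ is a weak homotopy
equivalence. In particular $M$ is a closed aspherical manifold, with universal
cover $\wM$ and fundamental group $\Gamma$.
\end{lemma}

\begin{proof}
Over the nonsingular points, $q$ is a homeomorphism. A singular point $v$ has
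a neighborhood basis consisting of radially shrunken copies of $\inte D_v$.
These are contractible, and their preimages are homotopy equivalent to $\wV$.
Apply McCord's theorem, and recall that $Y$ is contractible.
\end{proof}

\subsection{Hyperbolicity and absolute inward tameness}

The action of $\Gamma$ on $Y$ is not proper, because singular points have
infinite cyclic stabilizers. We correct this by stretching each of them into a
line.

\begin{proposition}\label{hyperbolic}
The group $\Gamma$ acts freely, cocompactly and isometrically on a locally
finite CAT(0) complex, and it is word hyperbolic.
\end{proposition}

\begin{proof}
Choose an integer-valued function $h$ on the vertices of $L$ with
$h\circ t=h+1$. Choose an integer $b$ larger than the variation of $h$ on any
simplex. For an interval $\Delta\subset\RR$, let $Y_\Delta$ be the subcomplex
of $Y$ consisting of the points whose type has all of its vertices in
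$h^{-1}(\Delta)$. By (\ref{link}) and (C2), the components of $Y_\Delta$ are
convex. If $\Delta$ is bounded, then $Y_\Delta$ covers a finite subcomplex of
$Q$. Define
\begin{align*}
\Omega&=\{(y,s)\in Y\times\RR\mid y\in Y_{[s,s+b]}\}\\
&=\bigcup_{k\in\ZZ}\Big(Y_{[k,k+b]}\times\{k\}\ \cup\
Y_{[k+1,k+b]}\times[k,k+1]\Big),
\end{align*}
and give it the induced length metric. This is a locally finite complex. The
formula $g(y,s)=(gy,s+\theta(g))$ defines a free, cocompact, isometric
cellular action of $\Gamma$ on it.

Let $\pi:\Omega\to Y$ be the projection. Its fiber is a line over a singular
point, and a nonempty compact interval over any other point. That interval is
constant over an open simplex, and it can only grow on passing to a face. So
the preimage of each closed simplex is contractible, and $\pi$ is a homotopy
equivalence.

The second description of $\Omega$ displays it as a graph of spaces. The
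underlying graph $\mathcal T$ is a tree, because $\Omega$ is simply connected.
By (C3), $\Omega$ is CAT(0). Moreover, each fiber of the natural map
$p:\Omega\to\mathcal T$ is convex in $\Omega$, and $\pi$ embeds it
isometrically in $Y$.

Suppose that $\Omega$ contains a flat plane $\Pi$. Since $Y$ is CAT($-1$),
each fiber of $p$ meets $\Pi$ in a convex set with empty interior. If $\xi$ is
a cut point of the subtree $p(\Pi)$, then the set
$\ell_\xi=\Pi\cap p^{-1}(\xi)$ separates $\Pi$, so it is a whole line. These
lines are pairwise disjoint, hence parallel. Since $\pi$ is $1$-Lipschitz,
their images are geodesic lines in $Y$ at finite distance from one another. So
the images all coincide. Let $y$ be a nonsingular point of the common image.
Every $\ell_\xi$ meets the compact set $\pi^{-1}(y)$, so these lines all lie
in one strip of $\Pi$.

Thus, whether or not $p(\Pi)$ has cut points, some half-plane of $\Pi$ is
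mapped to a connected set containing none of them. Such a set is a single
point. But no fiber of $p$ contains a half-plane. This contradiction and (C4)
show that $\Gamma$ is hyperbolic.
\end{proof}

\begin{proposition}\label{tame}
The manifold $\wM$ is absolutely inward tame.
\end{proposition}

\begin{proof}
The group $\Gamma$ is torsion-free and hyperbolic. By \cite{BM} and
\cite[Lemma 1.4]{Bes}, adding the Gromov boundary makes
$\wM\cup\partial\Gamma$ a compact ANR in which $\partial\Gamma$ is a
$\mathcal Z$-set. If $N$ is a clean neighborhood of infinity, then
$N\cup\partial\Gamma$ is a compact ANR homotopy equivalent to $N$. By West's
theorem \cite{We}, it has finite homotopy type.
\end{proof}

\section{The end of $\wM$: Proofs of Theorems \ref{main} and \ref{nometric}}
\label{proofs}

Being a contractible open manifold of dimension at least $2$, $\wM$ has one
end. Both theorems will follow from the next result.

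\begin{theorem}\label{unstable}
For every base ray, the fundamental group at infinity of $\wM$ fails to be
$\mathcal N$-stable.
\end{theorem}

Fix a singular point $v\in Y$, and identify $\wV$ with the copy that replaces
$D_v$. Let $E=\wM-\inte\wV$, a connected manifold with boundary $L$. For
$z\in E$, let $r(z)$ be the point at which the geodesic from $v$ to $q(z)$
leaves $D_v$. Geodesics in $Y$ depend continuously on their endpoints, so
$r:E\to L$ is a retraction.

\subsection{Pushing loops toward infinity}

\begin{lemma}\label{push}
Let $O\subseteq L$ be a nonempty connected open set with compact closure.
\begin{enumerate}
\item Each loop $\alpha$ in $r^{-1}(O)$ is homotopic within $r^{-1}(O)$ to
$r\alpha$.
\item For each loop $\beta$ in $O$ and each compact $C\subseteq\wM$, there is
a loop $\alpha$ in $r^{-1}(O)-C$ such that $r\alpha$ is freely homotopic in
$O$ to a nonzero power of $\beta$.
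\end{enumerate}
\end{lemma}

\begin{proof}
Let $O'\subseteq Y-\{v\}$ be the open set of points whose direction from $v$
lies in $O$. It deformation retracts onto $O$ along geodesics through $v$. By
Lemma \ref{q}, the inclusion $O\hookrightarrow q^{-1}(O')$ is a weak homotopy
equivalence. Now $q^{-1}(O')$ is $r^{-1}(O)$ with an open collar attached
along $O$. So $O\hookrightarrow r^{-1}(O)$ is a weak homotopy equivalence, and
$r$ is a left inverse of it. This proves (1).

For (2), let $W$ be a regular neighborhood in $E$ of a compact polyhedron
containing $\overline O\cup(C\cap E)$. Then $\partial W$ is a closed oriented
$(n-1)$-manifold. The set $S=\partial W\cap r^{-1}(O)$ is open in
$\partial W$, and $r:S\to O$ is proper. The degree of this map is the image of
$r_*[\partial W]\in H_{n-1}(L)$ in the local homology at a point of $O$. It is
zero, since $L$ is connected and noncompact.

We have $S\cap L=O$. This set is closed in $S$. It is also open in $S$,
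because $W$ is a neighborhood of $O$ in $E$. So $O$ is a component of $S$, and
it contributes $\pm1$ to the degree. Therefore some other component $S_0$ maps
to $O$ with nonzero degree. It lies in the frontier of $W$ in $E$, so it
misses $C$. For a proper map of nonzero degree between connected oriented
manifolds, the image of the fundamental group has finite index. So a nonzero
power of $\beta$ is freely homotopic to the image of a loop in $S_0$.
\end{proof}

\subsection{Homomorphisms defined near infinity}

Put
\[
\phi=\rho\,\hat f_\#\,r_\#:\pi_1(E)\to\Lambda .
\]
We will only ask whether loops are sent into various normal subgroups, so base
points may be suppressed.

Choose a compact connected polyhedron $D\subseteq\wV$ whose translates cover
$\wV$. By adding to it a large connected polyhedron in $L$, arrange that
$D\cap L$ is connected and meets $t(D\cap L)$. For $e\geq1$, define
\[
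T_e^{+}=\bigcup_{k\geq e}t^kD,\qquad T_e^{-}=\bigcup_{k\leq-e}t^kD,\qquad
E_e=E\cup T_e^+\cup T_e^-.
\]
The sets $T^\pm_e$ and $T_e^\pm\cap E=T_e^\pm\cap L$ are connected. The
complement of $E_e$ lies in $\bigcup_{|k|<e}t^kD$, so $E_e$ is a connected
neighborhood of infinity in $\wM$.

\begin{lemma}\label{phi}
There are integers $e(1)\leq e(2)\leq\cdots$ and homomorphisms
$\phi_c:\pi_1(E_{e(c)})\to\Lambda/F_c$ such that
\begin{enumerate}
\item on loops in $E$, $\phi_c$ is the reduction of $\phi$ modulo $F_c$, and
\item $\phi_c$ sends every loop that contracts in $E_{e(1)}$ into the
nilpotent group $F/F_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\hat f$ is equivariant and $D\cap L$ is compact. So there is a
constant $e_0$ such that $\hat f$ takes each loop in $T_e^\pm\cap L$ to a
conjugate of a word in the generators $a_m^{(k)},x_m^{(k)}$ with
$|k|\geq e-e_0$. By Lemma \ref{rho}(1), we can choose $e=e(c)$ so large that
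$\phi$ sends all such loops into $F_c$. We may also assume that $T_e^+$ and
$T_e^-$ are disjoint, and that $e(c)$ increases with $c$. By Van Kampen's
theorem, there is a unique $\phi_c$ that satisfies (1) and is trivial on
$\pi_1(T^+_e)$ and $\pi_1(T^-_e)$.

The reduction of $\phi_c$ modulo $F=F_1$ agrees with the restriction of
$\phi_1$ on each of $\pi_1(E)$, $\pi_1(T_e^+)$ and $\pi_1(T_e^-)$. These
groups generate $\pi_1(E_e)$, so the two homomorphisms are equal. This gives
(2).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{unstable}]
Choose a cofinal sequence $\{N_i\}$ of connected polyhedral neighborhoods of
infinity with $N_0=E_{e(1)}$. Suppose that $(0,j)$ is a stable pair for
$\{\pi_1(N_i)\}$, and let $C$ be the closure of $\wM-N_j$.

Since $\hat f$ is $\pi_1$-surjective, there is a loop $\beta_0$ in $L$ whose
image represents $x_1^{(0)}$. Let $O_0$ be a connected open neighborhood of
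$\beta_0$ in $L$ with compact closure. It contracts within a compact subset of
$\wV$. Since $\langle t\rangle$ acts properly on $\wV$, we can fix $d\geq1$ so
large that $O=t^dO_0$ has the following properties:
\begin{enumerate}
\item[(i)] $O$ contracts in $\wV-C$;
\item[(ii)] $O$ misses the compact set $r(C\cap E)$, so that $r^{-1}(O)$
misses $C$.
\end{enumerate}
The loop $\beta=t^d\beta_0$ lies in $O$, and $\phi(\beta)$ is conjugate to
$\rho(x_1^{(d)})\in F-\{1\}$. Choose $c$ with $\phi(\beta)\notin F_c$. As
$F/F_c$ is torsion-free, $\phi_c(\beta)$ has infinite order.

Take $k\geq j$ with $N_k\subseteq E_{e(c)}$. By Lemma \ref{phi}(2), the
restriction of $\phi_c$ to $\pi_1(N_k)$ takes $K_{0,k}$ to a nilpotent group.
Since $(0,j)$ is a stable pair, there is an $l\geq k$ such that
\begin{equation}\label{kills}
\phi_c\text{ kills every loop in }N_l\text{ that contracts in }N_j.
\end{equation}

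By Lemma \ref{push}(2), there is a loop $\alpha$ in $r^{-1}(O)\cap N_l$ such
that $r\alpha$ is freely homotopic to a nonzero power of $\beta$. By Lemma
\ref{phi}(1), $\phi_c(\alpha)\neq1$. On the other hand, Lemma \ref{push}(1)
and (ii) give a homotopy of $\alpha$ into $O$ that misses $C$. By (i), it can
then be contracted without meeting $C$. So $\alpha$ contracts in $N_j$, which
contradicts (\ref{kills}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $M$ is closed and aspherical by Lemma \ref{q}. Assertions a) and
b) are Propositions \ref{hyperbolic} and \ref{tame}. Assertion c) follows from
Theorem \ref{unstable}, together with Lemma \ref{sapstable} and Proposition
\ref{npcstable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nometric}]
The group $\Gamma\times\ZZ^k$ acts properly and cocompactly on the CAT(0)
space $\Omega\times\RR^k$. Suppose that a closed locally CAT(0) manifold is
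homotopy equivalent to $M\times T^k$. Its universal cover $U'$ is a proper
CAT(0) $(n+k)$-manifold on which $\Gamma\times\ZZ^k$ acts properly and
cocompactly. Geodesics in $U'$ are extendable \cite[II.5.12]{BH}, so $U'$ has
no nonempty closed convex invariant subset other than itself
\cite[II.6.20]{BH}.

Apply the Flat Torus Theorem \cite[II.7.1]{BH} to the central subgroup
$\ZZ^k$. Its minimal set is all of $U'$, so there is an invariant splitting
$U'=U\times\RR^k$ in which $\ZZ^k$ acts trivially on $U$ and cocompactly on
$\RR^k$. Hence $\Gamma$ acts properly and cocompactly on the CAT(0) space $U$.
The action is free, because $\Gamma$ is torsion-free. As a retract of $U'$,
the space $U$ is a Euclidean neighborhood retract, and by the K\"unneth
formula it is a homology $n$-manifold.

Now $U/\Gamma$ is a compact aspherical ANR with fundamental group $\Gamma$. A
homotopy equivalence $U/\Gamma\to M$ lifts to a proper homotopy equivalence
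$U\to\wM$. By Proposition \ref{catstable} and Lemma \ref{invariance}, the
fundamental group at infinity of $\wM$ is $\mathcal N$-stable. This
contradicts Theorem \ref{unstable}.
\end{proof}

\begin{remark}
Guilbault and Tinsley asked in \cite{GT1} whether a
$\mathcal Z$-compactifiable open manifold can fail to be pseudo-collarable.
Gu \cite{G} gave examples of this behavior among manifolds with noncompact
boundary. By the proof of Proposition \ref{tame}, it occurs even for the
universal cover of a closed manifold, compactified by its Gromov boundary.
\end{remark}

\section{Remaining questions}\label{questions}

Our covers are inward tame, so they have semistable fundamental group at
infinity \cite{GT1}. They therefore do not decide whether the universal cover
of every closed aspherical manifold is semistable, and we have not been able
to settle that.

Theorem \ref{main} separates $\mathcal{AP}$-semistability from
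$\mathcal{SAP}$-semistability among universal covers. The other step of the
scale is invisible to $\mathcal N$-stability.\medskip

\noindent\textbf{Question.} \emph{Is there a closed aspherical manifold whose
universal cover is nearly pseudo-collarable but not pseudo-collarable?}

\end{document}
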